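\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\G}{{\bf G}}
\newcommand{\R}{{\bf R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\begin{center}
\large Weak compactness of flat chains in Banach spaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

We study weak* compactness for flat chains whose supports are merely bounded. With discrete coefficients it holds in every dual Banach space. In a dual space with the bounded approximation property it holds exactly when the space has the Radon--Nikodym property or the coefficient group has no nonconstant path of finite length. Without an approximation property it can fail in a uniformly convex space. As an application we solve Plateau's problem with no condition on the support of the boundary.

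\bigskip

Adams [A] carried Fleming's flat chains [FL] over to a Banach space $\X$. His main theorem says that if the closed balls of the coefficient group $\G$ are compact, then a sequence of $k$-chains with $N(A_j)=M(A_j)+M(\partial A_j)$ bounded, and with supports in one compact set, has a subsequence converging in the flat norm. The condition on $\G$ is necessary, and we assume it throughout. The condition on the supports is a serious restriction in infinite dimensions, where nothing confines a minimizing sequence to a compact set. Our aim is to remove it.

The chains $g[e_j]$ in $\ell^2$ show that the topology must be weakened. We say that $A_j\to A$ \emph{weakly}, or \emph{weak*}, if $L_\#A_j\to L_\#A$ in the flat norm for every linear map $L:\X\to\R^n$ which is continuous, or weak* continuous, respectively. A chain is \emph{normal} if $N(A)<\infty$, and normal limits are unique. We call $\G$ \emph{pathless} if it contains no nonconstant continuous path of finite length. Discrete groups are pathless, and so are the $p$-adic integers and $\R$ with the norm $|t|^\alpha$, $0<\alpha<1$. Our main result is the following.

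\begin{theorem}\label{main}
Let $\X$ be a dual Banach space and $k\ge0$. Consider the statement:
\begin{quote}
$(*)$ Every net of flat $k$-chains with supports in a bounded set and with $N$ bounded has a subnet converging weak* to a normal chain.
\end{quote}
\begin{enumerate}
\item If $\G$ is discrete, then $(*)$ holds.
\item If $\X$ has the bounded approximation property, then $(*)$ holds if and only if $\X$ has the Radon--Nikodym property or $\G$ is pathless.
\item There is a separable uniformly convex $\X$ in which, for each $k\geq2$, $(*)$ fails both for $\G=\R$ and for some pathless group.
\end{enumerate}
In the positive cases, the limit is supported in any weak* compact set containing the supports, and sequences have convergent subsequences if $\X$ is reflexive or has a separable predual. Mass is weak* lower semicontinuous on chains of finite mass if $\G$ is discrete or $\X$ has the metric approximation property.
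\end{theorem}

One would like $(*)$ to hold for all groups in all reflexive spaces, and for White's pathless groups [WB] in all dual spaces. Part 3 disproves both statements. There is also a version for arbitrary Banach spaces.

\begin{theorem}\label{weak}
Let $K$ be a weakly compact subset of a Banach space. Suppose that $\G$ is discrete, or that the identity is the pointwise limit on $K$ of a bounded net of linear operators which map $K$ to norm compact sets. Then every sequence of $k$-chains supported in $K$ with $N$ bounded has a subsequence converging weakly to a normal chain supported in $K$.
\end{theorem}

If $K$ is norm compact, the identity operator itself will do, and the proof returns Adams's theorem, which we use as an ingredient.

\begin{theorem}\label{plateau}
Let $\X$ be a dual Banach space. Suppose that $\G$ is discrete, or that $\X$ has the metric approximation property and $(*)$ holds. Then for every flat $k$-chain $A_0$, $k\ge1$, there is a chain of least mass among those with boundary $\partial A_0$.
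\end{theorem}

This solves Plateau's problem modulo $p$ in every dual space, with any $\G$ in Hilbert space, $\ell^1$ and $L^p$ for $1<p<\infty$, and with any pathless $\G$ in $\ell^\infty$ and $L^\infty$.

The closest earlier results concern the metric currents of Ambrosio and Kirchheim [AK], whose coefficients are real or integer. Ambrosio and Schmidt [AS] proved weak* compactness of normal currents in separable dual spaces, and showed by an example that it fails in a nonseparable one. Wenger [We2] proved it for integral currents in reflexive spaces and duals of separable spaces, and solved the integral Plateau problem in all dual spaces. For other groups, the compactness theorems we know of require a common compact support; see De Pauw and Hardt [DH] and, modulo $p$, [AKa] and [Ma]. For $\G={\bf Z}$, what part 1 adds to Wenger's theorem is that the limit can be approximated by polyhedra of $\X$, with convergence of mass. De Pauw [DP] obtained polyhedral approximation under the metric approximation property, and Stadler [St] has an approximation theorem in CAT(0) spaces. Part 3 shows that the theorem of [AS] does not carry over to flat chains. It comes from the difference between projective and injective tensor norms, which also plays a role in [BD].

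Section 1 collects the basic tools. In Sections 2 and 3 we take limits of all finite dimensional projections at once and decide when these limits come from a single chain. In Section 4 we show that, for discrete groups, a normal chain supported in a subspace is a chain of that subspace. Section 5 shows that the two masses agree. On the way we prove that all finite mass chains with discrete coefficients are rectifiable, which Ambrosio and Wenger [AW] proved for their chains modulo $p$ under an approximation hypothesis. The counterexamples are in Section 6, and the three theorems are proved in Section 7.

We do not determine which nondiscrete groups satisfy $(*)$ in every dual space, nor whether real mass minimizers exist in every reflexive space.

\section{Preliminaries}

We use the notation of [A], with section numbers from the arXiv version. The letter $c$ denotes constants depending only on $k$, and $B(x,r)$ is an open ball. For a $0$-chain, $\partial A=0$ and $\chi(A)$ is the sum of the coefficients.

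\subsection{Mass}

Unwinding the inductive definition in [A] shows that the parallelogram spanned by $v_1,\dots,v_k$ has volume
\begin{equation}\label{vol}
\vol(v_1,\dots,v_k)=\sup\{|\det(f_i(v_j))|: f_i\in\X^*,\ \|f_i\|\le1\}.
\end{equation}
This is Gromov's mass* [G]. We recall five facts.

\medskip\noindent
(a) \emph{Approximation} [A, \S\S3--5]. Mass is lower semicontinuous, and $F(A)=\inf M(Q)+M(A-\partial Q)$. Every chain $A$ is a limit of polyhedral chains supported in the $1$-neighborhood of $\spt A$, with convergence of mass and of boundary mass. Every polyhedral $P$ equals $R+\partial Q$, with $R,Q$ polyhedral, supported in the $1$-neighborhood of $\spt P$, and $M(R)+M(Q)\le cF(P)$. Apply the last statement to the differences of a rapidly converging sequence. For any $\epsilon>0$ we get polyhedral chains $P,R_n$ in the $2$-neighborhood of $\spt A$ with
\begin{equation}\label{series}
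\partial A=\partial\Big(P+\sum_nR_n\Big),\qquad \sum_nM(R_n)<\epsilon .
\end{equation}

\noindent
(b) \emph{Restrictions} [FL, \S4]. A chain of finite mass has restrictions $A\res E$ to Borel sets, and $\mu_A(E)=M(A\res E)$ is a Radon measure with support $\spt A$. If $A_j\to A$, then $\int\psi\,d\mu_A\le\liminf\int\psi\,d\mu_{A_j}$ for continuous $\psi\ge0$. If also $M(A_j)\to M(A)$, the measures converge against bounded continuous functions.

Fleming's construction needs finite dimensionality only for the tightness of $\{\mu_{P_i}\}$, where $P_i\to A$ are polyhedral and $M(P_i)\to M(A)$. This holds here too. Given $r$ and $\epsilon$, take a polyhedral $Q$ very close to $A$. For large $i$, slicing gives $t<r$ such that $P_i\res\{\dist(\cdot,\spt Q)<t\}$ is close to $A$. By lower semicontinuity its mass exceeds $M(A)-\epsilon$.

\medskip\noindent
(c) \emph{Slices} [A, \S4]. For Lipschitz $u$, the slice is
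$$A\cap u^{-1}(t)=\partial(A\res\{u<t\})-(\partial A)\res\{u<t\}.$$
It is defined for almost all $t$, and for all $t$ if $A$ is normal. For almost all $t$, slicing commutes with a given restriction or linear map. For Borel $E$,
\begin{equation}\label{eil}
\int \mu_{A\cap u^{-1}(t)}(E)\,dt\le c\Lip(u)\,\mu_A(E).
\end{equation}

\noindent
(d) \emph{Cones} [A, \S6]. The cone $C_z$ is flat continuous on chains supported in a bounded set, and $M(C_zA)\le crM(A)$ if $\spt A\subset\bar B(z,r)$. We have $\partial C_zA=A-C_z\partial A$ for $k\geq1$, and $\partial C_zA=A-\chi(A)[z]$ for $k=0$.

\medskip\noindent
(e) \emph{White's theorem} [WB, 3.2]. A flat $k$-chain in $\R^n$ is zero if its slices by almost all $(n-k)$-planes parallel to coordinate planes are zero.

\subsection{Mappings}

\begin{lemma}[Homotopy]\label{hom}
A Lipschitz map $\varphi$ between Banach spaces induces a continuous homomorphism $\varphi_\#$ which commutes with $\partial$, and $\mu_{\varphi_\#A}\le(\Lip\varphi)^k\varphi_*\mu_A$. If $\Lip\varphi,\Lip\psi\le\lambda$ with $\lambda\ge1$, and $A$ is normal with bounded support, then
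$$F(\varphi_\#A-\psi_\#A)\le c\lambda^k\int\|\varphi-\psi\|\,d(\mu_A+\mu_{\partial A}).$$
\end{lemma}
\begin{proof}
For piecewise affine maps on a polyhedral chain, everything happens in finite dimensions, and the homotopy formula of [FL] applies to $H=(1-t)\varphi+t\psi$. The mass of a $C^1$ image of a polyhedron is at most the integral of the Jacobian computed with (\ref{vol}). This follows from affine interpolation on fine regular subdivisions and lower semicontinuity. Expanding the determinant along the column $\psi-\varphi$ bounds the Jacobian of $H$ by $c\lambda^k\|\varphi-\psi\|$, which gives the estimate in this case.

On a bounded part of a finite dimensional subspace, mollification and interpolation approximate any Lipschitz $\varphi$ uniformly by piecewise affine maps with constants at most $\Lip\varphi+o(1)$. The estimate therefore defines $\varphi_\#$ on polyhedral chains, and (a) and (b) extend all the assertions to flat chains.
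\end{proof}

It follows that $\varphi_{n\#}A\to\varphi_\#A$ if the $\varphi_n$ are uniformly Lipschitz and converge to $\varphi$ pointwise on a subspace containing an approximating sequence for $A$.

\begin{lemma}[Localization]\label{loc}
Let $R$ be a normal $k$-chain, $k\ge1$, with $\spt\partial R\subset\bar B(z,r)$. There is a chain $R'$ supported in $\bar B(z,2r)$ with $\partial R'=\partial R$ and $M(R')\le cM(R)$. If $R$ and the norm are polyhedral, so is $R'$.
\end{lemma}
\begin{proof}
Choose $s\in(r,2r)$ so that the slice $S=\partial(R\res B(z,s))-\partial R$ has mass at most $cM(R)/r$. Since $S$ is a boundary, $\partial C_zS=S$. Take $R'=R\res B(z,s)-C_zS$.
\end{proof}

\section{Projections}

To treat both topologies together, let $\Y$ be either $\X^*$ or a predual of $\X$. From now on ``weak'' refers to $\sigma(\X,\Y)$, and $K$ is a weakly compact set. A \emph{projection} is a weakly continuous linear map from $\X$ to a finite dimensional normed space. Products carry the maximum norm, so that $\|(L,L')\|\le1$ when $\|L\|,\|L'\|\le1$.

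\begin{lemma}[Uniqueness]\label{uniq}
Let $A$ be normal, and let $f_1,f_2,\ldots\in\X^*$ separate the points of $\spt A$. If $(f_1,\dots,f_n)_\#A=0$ for all $n$, then $A=0$. In particular, a normal chain is determined by its projections.
\end{lemma}
\begin{proof}
We use induction on $k$. Let $E=\{a_i<f_i<b_i,\ i\le m\}$. The images of $A\res E$ under all the maps $(f_1,\dots,f_n)$ vanish. If $k=0$, this gives $\chi(A\res E)=0$. If $k\ge1$, then $A\res E$ is normal for almost all $a_i,b_i$, and $\partial(A\res E)=0$ by induction. These identities are preserved by increasing unions and proper differences. The $f_i$ generate the Borel sets of the complete separable space $\spt A$, so the identities hold for all Borel $E$.

Partition $\spt A$ into countably many Borel sets of diameter at most $\epsilon$. Each piece of $A$ is the boundary of its cone, so $F(A)\le c\epsilon M(A)$.
\end{proof}

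Suppose that $\X$ has the $\lambda$-bounded approximation property. On any separable set, the identity is then the pointwise limit of weakly continuous finite rank operators $T_n$ with $\|T_n\|\le\lambda$. When $\Y$ is a predual, weak continuity comes from local reflexivity [C, Proposition 3.5]. For a given chain $A$ we can arrange that $T_{n\#}A\to A$, and so
\begin{equation}\label{norming}
M(A)\le\lambda^k\sup_{\|L\|\le1}M(L_\#A),\qquad F(A)\le\lambda^{k+1}\sup_{\|L\|\le1}F(L_\#A).
\end{equation}
The metric approximation property is the case $\lambda=1$.

By a \emph{measure on $K$} we mean a finite Radon measure for the weak topology. It is \emph{tight} if it is carried by countably many norm compact sets. The set $K$ is \emph{fragmented} if each of its nonempty weakly closed subsets has nonempty relatively weakly open subsets of arbitrarily small diameter. If $\Y=\X^*$, every $K$ is fragmented. If $\Y$ is a predual, every $K$ is fragmented exactly when $\X$ has the Radon--Nikodym property. For these two facts see [N], [NP] and [S].

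\begin{lemma}\label{tight}
Every measure $\nu$ on a fragmented $K$ is tight. For any $K$, a norm closed separable subset is weakly Borel, and the restriction of $\nu$ to it is tight.
\end{lemma}
\begin{proof}
If $C$ is weakly compact and $\nu(C)>0$, the support of $\nu\res C$ contains a set of positive measure and diameter less than $\epsilon$. By exhaustion, almost all of $K$ is covered by countably many weakly compact sets of diameter less than $\epsilon$. Keep finitely many for each $\epsilon=1/n$ and intersect their unions. This gives a norm closed, totally bounded set of nearly full measure. For the second assertion use coverings by countably many small closed balls, which are weakly closed.
\end{proof}

\section{Weak Chains}

\begin{definition}
A \emph{weak $k$-chain} $\cA$ assigns to each projection $L$ a flat $k$-chain $A_L$ in its target, so that $A_{pL}=p_\#A_L$ for linear $p$. Its boundary is $(\partial A_L)_L$. A measure $\nu$ on $K$ \emph{controls} $\cA$ if $\mu_{A_L}\le L_*\nu$ whenever $\|L\|\le1$. A flat chain $A$ \emph{represents} $\cA$ if $L_\#A=A_L$ for all $L$.
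\end{definition}

Let $\{A_j\}$ be a net of chains supported in $K$ with $N$ bounded, and take limits along an ultrafilter. The limit $A_L=\lim L_\#A_j$ exists by the finite dimensional compactness theorem. The limit
\begin{equation}\label{nu}
\nu=\lim(\mu_{A_j}+\mu_{\partial A_j})
\end{equation}
exists in $C(K)^*$. By (b), $\nu$ controls $\cA$ and $\partial\cA$. The problem is to represent $\cA$.

\begin{proposition}[Representation]\label{rep}
Let $\X$ have the bounded approximation property. If a tight measure $\nu$ controls $\cA$ and $\partial\cA$, then $\cA$ is represented by a normal chain supported in $K$.
\end{proposition}
\begin{proof}
Choose $T_n$ as above, converging to the identity on a separable set which carries $\nu$. Regard $A^n=A_{T_n}$ as a chain in $\X$. Apply Lemma \ref{hom} to $A_{(T_n,T_m)}$ and the two coordinate maps:
\begin{equation}\label{cauchy}
F(A^n-A^m)\le c\lambda^k\int\|T_nx-T_mx\|\,d\nu .
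\end{equation}
By dominated convergence, $A^n$ tends to a flat chain $A$. In the same way, $F(L_\#A^n-A_L)$ is at most a constant times $\int\|LT_nx-Lx\|\,d\nu$, so $L_\#A=A_L$. Finally, $\mu_{A^n}$ and $\mu_{\partial A^n}$ are at most $\lambda^kT_{n*}\nu$. By (b), $\mu_A$ and $\mu_{\partial A}$ are at most $\lambda^k\nu$.
\end{proof}

For pathless groups we will show that the rest of $\nu$ carries no part of the chain. This requires restrictions. For a \emph{cylinder} $E=L_0^{-1}(D)$ with $D$ Borel, define $(\cA\res E)_L$ by restricting $A_{(L,L_0)}$ to the points whose second component is in $D$ and then dropping that component. This is additive in $E$, and $\nu\res E$ controls the result.

A weakly compact set is the intersection of the downward directed family of closed cylinders containing it. Since $\nu$ is Radon, cylinders approximate every Borel set in measure. Taking limits in mass, we obtain $\cA\res E$ for all weakly Borel $E$, countably additive in $E$ and controlled by $\nu\res E$.

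\begin{proposition}\label{pathless}
Let $\G$ be pathless and let $\X$ have the bounded approximation property. Suppose that $\nu$ controls $\cA$ and $\partial\cA$. Let $S\subset K$ be a countable union of norm compact sets with $\nu(S)$ maximal. Then $\nu\res S$ controls $\cA$ and $\partial\cA$. In particular, $\cA$ is represented by a normal chain supported in $K$.
\end{proposition}
\begin{proof}
We use induction on $k$. It is enough to show that ${\cal D}=\cA\res(K\setminus S)$ is zero, since the inductive hypothesis takes care of $\partial\cA$.

Let $k=0$. The set function $g(E)=\chi((\cA\res E)_L)$ is additive, and $|g(E)|\le\nu(E)$. The Radon measure $\nu$ has no point masses off $S$, so it is atomless there. Any Borel $E\subset K\setminus S$ is thus the last member of an increasing family $E_t$ with $\nu(E_t)=t$. The path $t\mapsto g(E_t)$ is Lipschitz, hence constant, and $g(E)=0$. A $0$-chain of finite mass is determined by the values of $\chi$ on its restrictions [WB, 2.2], so ${\cal D}=0$.

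Now let $k\ge1$, and fix $f\in\Y$ with $\|f\|\le1$. Set
$${\cal S}_t=\partial(\cA\res\{f<t\})-(\partial\cA)\res\{f<t\}.$$
Let $I$ be the set of $t$ at which $f_*\nu$ has a finite derivative. It has full Lebesgue measure. For $t\in I$, let $\nu_t$ be a cluster point of $h^{-1}\nu\res\{t-h\le f\le t\}$ as $h\downarrow0$.

We claim that $c\nu_t$ controls ${\cal S}_t$. We may assume that $\|L\|\le1$ and that $f$ is a coordinate of $L$. Then $({\cal S}_s)_L$ is an ordinary slice of $A_L$, left continuous in $s$ for the flat norm. By (b) and (\ref{eil}), for continuous $\psi\ge0$,
$$\int\psi\,d\mu_{({\cal S}_t)_L}\le\liminf_{h\downarrow0}\frac1h\int_{t-h}^t\int\psi\,d\mu_{({\cal S}_s)_L}\,ds\le c\int\psi\circ L\,d\nu_t .$$
The same argument applies to $\partial{\cal S}_t$, which is minus the slice of $\partial\cA$.

By induction, ${\cal S}_t$ is represented by a normal chain $S_t$ supported in $K$. For $s<t$ in $I$, (\ref{norming}) gives
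$$F(S_t-S_s)\le2\lambda^k\nu\{s\le f<t\}.$$
Thus $S_t$ depends continuously on $t\in I$, and all these chains are supported in one norm closed separable set $K_f\subset K$. By Lemma \ref{tight} and the maximality of $S$, we have $\nu(K_f\setminus S)=0$.

Let $C\subset K\setminus(S\cup K_f)$ be weakly compact. Since $\nu$ is Radon and $K_f$ is Lindel\"of, there are decreasing closed cylinders $E_n\supset C$ whose intersection misses $K_f$ and differs from $C$ by a null set. Let $L$ have $f$ as a coordinate. For almost all $t$, the slice of $(\cA\res E_n)_L$ by this coordinate is $L_\#(S_t\res E_n)$, which tends to zero in mass. Also $(\cA\res E_n)_L\to(\cA\res C)_L$ in mass. By (\ref{eil}), almost all slices of $(\cA\res C)_L$ by this coordinate vanish.

Such sets $C$ exhaust $K\setminus S$ in measure, so the same holds for ${\cal D}_L$. The argument applies to each coordinate of $L$, and (e) gives ${\cal D}_L=0$.
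\end{proof}

\section{Fillings}

In this section and the next, $\G$ is discrete. We normalize so that $|g|\ge1$ for $g\ne0$. A $0$-chain of mass less than $1$ is then zero, so a $0$-chain of finite mass is a finite sum of points.

The first lemma is due to Gromov [G] and Wenger [We1] for the classical groups; see also [AKa]. We give Wenger's argument in the form we need.

\begin{lemma}[Isoperimetric inequality]\label{iso}
For $k\ge1$, a $k$-cycle $Z$ with finite mass and bounded support bounds a chain of mass at most $cM(Z)^{(k+1)/k}$.
\end{lemma}
\begin{proof}
First let $Z$ be polyhedral. We find a polyhedral filling by induction on $k$. Changing $c$, we may assume that $\X$ is finite dimensional with a polyhedral norm, so that restrictions to balls are polyhedral.

Let $\epsilon$ be small, depending only on $k$. The unit ball of a normed $k$-space has volume at least $2^k/k!$. So for $\mu_Z$-almost every $x$ there is a largest $r=r(x)>0$ with $\mu_Z(\bar B(x,r))\ge\epsilon r^k$, and $r(x)\le cM(Z)^{1/k}$. The $5r$ covering lemma and maximality give finitely many disjoint balls $\bar B(x_i,2r_i)$, with $r_i=r(x_i)$, such that
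$$\sum\epsilon r_i^k\ge M(Z)/(2\cdot10^k).$$
Choose $s_i\in(r_i,2r_i)$ so that $S_i=\partial(Z\res B(x_i,s_i))$ has mass at most $c\epsilon r_i^{k-1}$. If $k=1$, then $S_i=0$, and we put $Q_i=0$. If $k>1$, induction and Lemma \ref{loc} give a filling $Q_i$ of $S_i$ in $\bar B(x_i,4r_i)$ with
$$M(Q_i)\le c\epsilon^{k/(k-1)}r_i^k\le\epsilon r_i^k/2 .$$
Cones fill the cycles $Z\res B(x_i,s_i)-Q_i$ with total mass at most $cM(Z)^{(k+1)/k}$. Subtracting these cycles from $Z$ leaves a cycle of mass at most $(1-1/(4\cdot10^k))M(Z)$.

Now iterate. The masses decrease geometrically and the supports stay in a bounded set. After enough steps, a single cone fills the remainder with negligible mass.

For general $Z$, take $P_i\to Z$ as in (a) and replace $P_i$ by $P_i-C_0\partial P_i$. These are polyhedral cycles with $M(P_i)\to M(Z)$. Since $F(C_0(Z-P_i))\to0$, the cycles $Z-P_i$ bound chains whose masses tend to zero.
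\end{proof}

Let $\X$ be a closed subspace of a Banach space $\X'$, with inclusion $\iota$. Let ${\cal N}_k$ be the group of normal $k$-chains of $\X'$ whose supports are bounded subsets of $\X$. A \emph{lift} of $A\in{\cal N}_k$ is a normal chain $\tilde A$ of $\X$ with $\iota_\#\tilde A=A$. Lifts are unique, by Lemma \ref{uniq} and the Hahn--Banach theorem. Applying uniqueness to restrictions shows that $\spt\tilde A=\spt A$.

\begin{proposition}[Lifting]\label{lift}
Every $A\in{\cal N}_k$ has a lift, and $\mu_{\tilde A}\le c\mu_A$.
\end{proposition}
\begin{proof}
It is enough to find lifts with $M(\tilde A)\le cM(A)$. Indeed, this bound can then be applied to the restrictions of $A$ to almost all neighborhoods $\{\dist(\cdot,C)<r\}$ of a closed set $C$.

We use induction, the case $k=0$ being clear. Let $k\ge1$, and write $\delta A$ for the lift of $\partial A$. The map $\delta$ is additive and $M(\delta A)\le cM(\partial A)$. By uniqueness $\partial\delta A=0$, and $\chi(\delta A)=0$ if $k=1$. Hence $\delta A=\partial C_z\delta A$ for all $z\in\X$.

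\medskip\noindent
\emph{Step 1. For every $\epsilon>0$, $\delta A$ bounds a chain of $\X$ with mass at most $cM(A)+\epsilon$.}

Apply (\ref{series}) to $C_0\delta A$ and subtract $\iota_\#\sum R_n$ from $A$. We may thus assume that $Z=\delta A$ is polyhedral and nonzero.

The finite mass chains of $\X'$ with support in $\X$ and boundary $Z$ form a complete metric space under the mass distance. As in [AK] and [We1], we use Ekeland's principle [Ek]. It gives a member $A'$ of this space with $M(A')\le M(A)$ and
\begin{equation}\label{ekeland}
M(A')\le M(A'')+\tfrac12M(A''-A')
\end{equation}
for all other members $A''$.

Let $x\in\spt A'\setminus\spt Z$ and $m(r)=\mu_{A'}(B(x,r))$. For almost all $r<\dist(x,\spt Z)$, the chain $A'\res B(x,r)$ is in ${\cal N}_k$, and the lift of its boundary has mass at most $cm'(r)$. If $R$ fills this lift in $\X$, then replacing $A'\res B(x,r)$ by $\iota_\#R$ in (\ref{ekeland}) gives $m(r)\le3M(R)$. For $k\ge2$, Lemma \ref{iso} yields $m\le c(m')^{k/(k-1)}$. For $k=1$, the boundary cannot be zero, so $cm'\ge1$. In both cases
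$$m(r)\ge r^k/c\qquad\text{for }r<\dist(x,\spt Z).$$
Since $\spt Z$ is compact, it follows that $\spt A'$ is compact.

Fix $\eta>0$ and put $\nu=\mu_{A'}+\eta\mu_Z$. As $Z$ is polyhedral, $\liminf_{r\to0}\nu(B(x,r))/r^k>0$ at \emph{every} point of $\spt A'$. Each such point therefore has radii $r<\eta$ for which
$$\nu(B(x,4r))\le4^{k+1}\nu(B(x,r)).$$
Take a finite cover by such balls. From it select disjoint balls $B(x_i,r_i)$, with $r_1\ge r_2\ge\cdots$, whose triples cover $\spt A'$.

We cut $A'$ by the largest balls first. Put $A_0=A'$. Given $A_{i-1}$, choose $s_i\in(3r_i,4r_i)$ so that its slice $S_i$ by the boundary of $B_i=B(x_i,s_i)$ satisfies
$$r_iM(S_i)\le c\nu(B(x_i,r_i)).$$
Set $D_i=A_{i-1}\res B_i$ and $A_i=A_{i-1}-D_i$. Then $A'=\sum D_i$. With $a_i=\mu_{\partial A_{i-1}}(B_i)$, we have
$$M(\partial D_i)\le a_i+M(S_i),\qquad M(\partial A_i)\le M(\partial A_{i-1})-a_i+M(S_i).$$
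The second inequality gives $\sum_{l\le i}a_l\le M(Z)+\sum_{l\le i}M(S_l)$. Since the radii decrease, summation by parts gives
$$\sum r_iM(\partial D_i)\le r_1M(Z)+2\sum r_iM(S_i)\le cM(A)+c\eta M(Z).$$
The chain $\sum C_{x_i}\delta D_i$ lies in $\X$ and has boundary $Z$. Its mass is at most $c$ times this sum. Taking $\eta$ small completes Step 1.

\medskip\noindent
\emph{Step 2.} Cut $A$ repeatedly by small balls with nonexceptional radii, leaving each time a remainder of small mass. This gives successively finer finite Borel partitions ${\cal E}_n$ of $\spt A$ such that each $A\res E$ is normal and
$$\sum_{E\in{\cal E}_n}\mu_A(E)\diam E\le2^{-n}.$$
Discard the null sets, which include single points by (d), and choose $z_E\in E$. Step 1 and Lemma \ref{loc} give a chain $R_E$ of $\X$, supported in $\bar B(z_E,2\diam E)$, with
$$\partial R_E=\delta(A\res E),\qquad M(R_E)\le c\mu_A(E).$$
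Put $R_n=\sum_{E\in{\cal E}_n}R_E$. Then $\partial R_n=\delta A$ and $M(R_n)\le cM(A)$.

Both $R_n-R_{n+1}$ and $\iota_\#R_n-A$ are sums of cycles indexed by $E\in{\cal E}_n$. The cycle with index $E$ has mass at most $c\mu_A(E)$ and lies within $3\diam E$ of $z_E$. By (d), both sums have flat norm at most $c2^{-n}$, in $\X$ and $\X'$ respectively. The limit of $R_n$ is the required lift.
\end{proof}

\section{Rectifiability}

To obtain lower semicontinuity we must remove the constant in Proposition \ref{lift}. Let $B_\Y$ be the closed unit ball of $\Y$, and take
$$\X'=\ell^\infty(B_\Y)=\ell^1(B_\Y)^*,\qquad \iota(x)=(f(x))_{f\in B_\Y}.$$
This embedding is isometric and weak to weak* continuous. Every projection of $\X$ factors through a weak* continuous projection of $\X'$, and $\X'$ has the metric approximation property.

A \emph{graph} is a set $\varphi(D)$, where $D\subset\R^k$ is compact, $\varphi:D\to\X$ is Lipschitz, and $f\circ\varphi$ is the identity for some $f\in\Y^k$.

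\begin{proposition}\label{rect}
Let $\G$ be discrete and let $A$ be a $k$-chain of finite mass in $\X$. Then $\mu_A$ is carried by countably many graphs, and
\begin{equation}\label{exact}
M(A)=\sup_{\|L\|\le1}M(L_\#A).
\end{equation}
\end{proposition}
\begin{proof}
The case $k=0$ is clear. By (\ref{series}), $A$ is a cycle of finite mass plus a mass convergent series of polyhedral chains. Restricting the cycle to large balls shows that $A$ is a limit in mass of normal chains with bounded support. Both conclusions pass to such limits, so assume that $A$ is one of these chains.

Put $\mu'=\mu_{\iota_\#A}$. By Proposition \ref{lift}, $\mu_A\le c\mu'$. By (\ref{norming}) in $\X'$, (\ref{exact}) will follow from $\mu_A\le\mu'$.

\medskip\noindent
\emph{Step 1. Slices lie on graphs.} We follow the method of [AK, \S7]. Fix $f\in B_\Y^k$, and let $S(y)=A\cap f^{-1}(y)$ be the iterated slice. For almost all $y\in\R^k$ it is a finite sum of points of $f^{-1}(y)\cap\spt A$.

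Slicing by all the $f_l$ except $f_i$ leaves a normal $1$-chain $A'$. Its slices at $s<t$ differ in flat norm by at most $(\mu_{A'}+\mu_{\partial A'})\{s\le f_i<t\}$. With (\ref{eil}), this shows that for each $0$-chain $Q$ the function $u=F(S(\cdot)-Q)$ has locally bounded variation, and
$$|Du|\le cf_*(\mu_A+\mu_{\partial A}).$$
Let $w$ be the maximal function of the measure on the right; it is finite almost everywhere. Off a null set, $|u(y)-u(y')|\le c(w(y)+w(y'))|y-y'|$, by the usual pointwise estimate for such functions. Let $Q$ run through a countable dense set of $0$-chains in the closed span $\X_A$ of $\spt A$. Off a null set we get
\begin{equation}\label{lusin}
F(S(y)-S(y'))\le c(w(y)+w(y'))|y-y'|.
\end{equation}

Suppose that the points of $S(y)$ are $\delta$-separated and that one of them, $x$, is at distance $d$ from $\spt S(y')$. Then
\begin{equation}\label{atoms}
cF(S(y)-S(y'))\ge\min(d,\delta,1).
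\end{equation}
Indeed, if $S(y)-S(y')=R+\partial Q$ with $M(R)<1$, then $R=0$. The slice of $Q$ by almost every sphere about $x$ of radius less than $\min(d,\delta)$ then has $\chi\neq0$, and (\ref{eil}) applies.

Fix a rational $\delta>0$ and a ball $U$ of diameter less than $\delta/2$ from a countable base of $\X_A$. Consider the nonexceptional $y$ for which $w(y)\le1/\delta$ and $S(y)$ has $\delta$-separated points, one of them in $U$. Call that point $\varphi(y)$. By (\ref{lusin}) and (\ref{atoms}), $\varphi$ is Lipschitz, so it extends to the closure of its bounded domain. Hence one countable union $\Gamma_f$ of graphs carries almost all the $S(y)$.

\medskip\noindent
\emph{Step 2.} Choose a countable union $\Gamma_0$ of graphs with maximal $\mu_A$ measure. Then $\mu_A(\Gamma_f\setminus\Gamma_0)=0$ for each $f$, so almost all $0$-dimensional slices of $A\res(\X\setminus\Gamma_0)$ by $f$ vanish. By (e), all projections of this chain vanish. By (\ref{norming}) in $\X'$, $\mu'(\X\setminus\Gamma_0)=0$. Therefore $\mu_A(\X\setminus\Gamma_0)=0$.

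\medskip\noindent
\emph{Step 3.} Compact subsets of graphs are graphs. It therefore remains to prove $\mu_A(\Gamma)\le\mu'(\Gamma)$ for one graph $\Gamma=\varphi(D)$. Extend $\varphi$ to a Lipschitz map $\R^k\to\X$ [JLS].

Let $A_r=A\res\{\dist(\cdot,\Gamma)<r\}$. By (\ref{eil}), $rN(A_r)\to0$ along a sequence $r\to0$. On $\spt A_r$ the map $\varphi f$ is within $O(r)$ of the identity. Lemma \ref{hom} now gives
$$A\res\Gamma=\varphi_\#\theta,\qquad\theta=f_\#(A\res\Gamma).$$
In the top dimension flat norm and mass agree, so $\theta$ is a function in $L^1(\R^k,\G)$ vanishing off $D$.

Choose $h_n\in B_\Y$ which norm the span of $\varphi(\R^k)$. For almost all $y$ put
$$p_y(v)=\sup_n|D(h_n\varphi)(y)v|,\qquad J(y)=\sup_h|\det D(h\varphi)(y)|,$$
where $h$ runs over the $k$-tuples of the $h_n$. The functionals dominated by $p_y$ form the closed absolutely convex hull of the $D(h_n\varphi)(y)$. So $J(y)$ is the volume (\ref{vol}) of the unit cube for the seminorm $p_y$.

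The mollifications $\varphi_\epsilon$ satisfy $\limsup\|D\varphi_\epsilon(y)v\|\le p_y(v)$ for almost all $y$ and all $v$, by Lebesgue differentiation. Their Jacobians are bounded and have upper limit at most $J$. Lower semicontinuity gives
$$M(\varphi_\#\theta)\le\int|\theta|J ,$$
first with any polyhedral chain in place of $\theta$, and then for $\theta$ by density.

Conversely, let $D'\subset D$ be a compact set on which $h\varphi$ is injective. The map $h$ extends to $\X'$ with norm at most $1$ into $\ell^\infty_k$, where volume is Lebesgue measure. The area formula gives
$$\int_{D'}|\theta|\,|\det D(h\varphi)|=M\big(h_\#(A\res\varphi(D'))\big)\le\mu'(\varphi(D')).$$
Up to a null set, any measurable subset of $D$ on which this determinant is nonzero is a countable disjoint union of such sets $D'$. Partitioning $D$ according to a nearly optimal $h$, we obtain $\int|\theta|J\le\mu'(\Gamma)$.
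\end{proof}

\section{Examples}

Our first example shows that the alternative in part 2 of Theorem \ref{main} is necessary. It extends the phenomenon of [AS, Example B.1], with coefficients taken from a path as in [WB, \S7].

\begin{proposition}\label{ex1}
Let $\X$ be a dual space without the Radon--Nikodym property, and suppose that $\G$ is not pathless. Then $(*)$ fails for every $k$.
\end{proposition}
\begin{proof}
There are $\epsilon>0$ and a nonempty weak* compact set $C$ whose nonempty relatively open subsets all have diameter greater than $\epsilon$. Each such subset contains two more on which some $f\in B_\Y$ takes values more than $\epsilon$ apart. Iterating and taking closures, we get nested nonempty weak* compact sets $C_\sigma\subset C$, indexed by finite binary strings. The sets of each level are at mutual distance at least $\epsilon$.

Choose $x_\sigma\in C_\sigma$. Let $\gamma:[0,1]\to\G$ be Lipschitz with $\gamma(0)\ne\gamma(1)$, and let $g_\sigma$ be its increment over the dyadic interval $\sigma$. Let $Q$ be a $k$-cube centered at $0$, and put
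$$A_n=\sum_{|\sigma|=n}g_\sigma[x_\sigma+Q].$$
The supports and $N(A_n)$ are bounded. Suppose that $A_n$ converges weak* along a free ultrafilter to a chain $A$ of finite mass.

The limit $\nu_0$ of $2^{-n}\sum_{|\sigma|=n}\delta_{x_\sigma}$ gives mass $2^{-|\sigma|}$ to $C_\sigma$. It vanishes on closed balls of radius less than $\epsilon/2$, and hence on norm compact sets. The projections of $A$ are controlled by a multiple $\nu$ of the convolution of $\nu_0$ with Lebesgue measure on $Q$. This measure also vanishes on norm compact sets.

Given $\eta>0$, choose a norm compact $S$ with $\mu_A(\X\setminus S)<\eta$. Any projection $L$ of norm at most $1$ can be enlarged to another such projection $L'$ with $\nu(L'^{-1}L'S)<\eta$. Then $M(L_\#A)\le M(L'_\#A)<2\eta$. So all projections of $A$ vanish.

For $k=0$ this contradicts $\chi(A_n)=\gamma(1)-\gamma(0)$. For $k\ge1$, fix a projection $L$ onto $\R^k$ which is injective on the plane of $Q$. If $Q$ was chosen large enough, every $L_\#A_n$ has the same multiplicity $\pm(\gamma(1)-\gamma(0))$ on the unit ball. This is again a contradiction.
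\end{proof}

The second example needs a special space. Its telescoping traces come from Enflo [En], and the random choices from Davie [Da]. The additional feature is a weakly null family of copies of the construction, all producing nearly the same tensor.

\begin{lemma}\label{space}
There are a separable uniformly convex space $\X_1$, a Banach space $\X_0$, linear contractions $u_j:\X_0\to\X_1$ for $j\ge0$, and $a_i,b_i\in\X_0$ with $\sum\|a_i\|\|b_i\|<\infty$, with the following properties. Let $\kappa_j=\sum_iu_ja_i\otimes u_jb_i$ in the completed projective tensor square of $\X_1$.
\begin{enumerate}
\item $u_jx\to0$ weakly for each $x$.
\item $\|\kappa_j-\kappa_0\|\le C2^{-j/8}$.
\item $(f\otimes g)(\kappa_0)=0$ for all $f,g\in\X_1^*$.
\item $\beta(\kappa_0)=1$ for some bounded alternating bilinear form $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be the algebraic orthogonal sum of Euclidean spaces $H_{j,n}$ of dimension $2^n$, for $j,n\ge0$. The spaces with fixed $j$ form the $j$th \emph{ray}. We choose some isometries, called \emph{links}. On each ray, take two links from $H_{j,n}$ onto complementary orthogonal halves of $H_{j,n+1}$, in the same way for all $j$. For $j\ge1$, take also one link from $H_{j,j}$ onto $H_{0,j}$. A link has \emph{level} $n$ if its domain has dimension $2^n$.

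For each link $J$ choose two uniformly random orthonormal bases $(\alpha_i)$, $(\alpha_i')$ of its domain. Use the same bases for corresponding links on different rays, and independent ones otherwise. The \emph{pairs} $(y,y^*)$ of $J$ are
$$(\alpha_i-J\alpha_i,\ \alpha_i+J\alpha_i)\quad\text{and}\quad(\alpha'_i+J\alpha'_i,\ \alpha'_i-J\alpha'_i).$$
Write $I_E$ for the identity tensor of a subspace $E$. The cross terms cancel, so
\begin{equation}\label{link}
\sum_{\text{pairs of }J}y\otimes y^*=2(I_{\operatorname{dom}J}-I_{\operatorname{ran}J}).
\end{equation}

Fix $y$ of level $n$. It is orthogonal to all but $O(2^n)$ of the vectors $y^*$, and to all those built from the same basis. Each remaining inner product has the form $\langle\alpha,z\rangle$, with $\alpha$ uniform on a sphere in $\R^{2^n}$, $z$ independent of $\alpha$, and $|z|\le2$. Its absolute value exceeds $2\cdot2^{-3n/8}$ with probability at most $2\exp(-2^{n/4}/2)$. Since the rays use the same bases, only $O(4^n)$ distinct random variables occur at level $n$. By the Borel--Cantelli lemma, we can fix the bases so that $|\langle y,y^*\rangle|\le C2^{-3n/8}$ for all $y$ of level $n$ and all $y^*$.

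The $y^*$ span $H$, and each $x\in H$ is orthogonal to all but finitely many of them. Let $U\subset\ell^4$ be the completion of $H$ in the norm
$$\|x\|=\Big(\sum_{y^*}\langle x,y^*\rangle^4\Big)^{1/4}.$$
The inner product makes $H$ a dense subspace of $U^*$ as well. At level $n$,
\begin{equation}\label{small}
\|y\|_U\le C2^{-n/8},\qquad\|y^*\|_{U^*}\le1 .
\end{equation}
Let $\X_1=U\oplus_2U^*$. It is uniformly convex, because $U$ is uniformly convex and uniformly smooth.

Identify $x\otimes z\in H\otimes H$ with $(x,0)\otimes(0,z)$, and put $\tau_{j,n}=2^{-n}I_{H_{j,n}}$. By (\ref{link}), $\tau_{j,n}-\tau_{j,n+1}$ is the average of $y\otimes y^*$ over the pairs of two links of level $n$. Likewise $\tau_{j,j}-\tau_{0,j}$ is the average over one link of level $j$. By (\ref{small}), $\tau_{j,n}$ converges in projective norm to a tensor $\kappa_j$, and property 2 holds.

The form $\beta((x,x^*),(z,z^*))=z^*(x)-x^*(z)$ equals $1$ on each $\tau_{0,n}$, which gives property 4. If the restriction of $g$ to $U^*$ is given by an element of $H$, then $(f\otimes g)(\tau_{0,n})=0$ for large $n$. Such $g$ are dense, which gives property 3.

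Let $H_0$ be the sum of the spaces on ray $0$, and let $u_j:H_0\oplus H_0\to\X_1$ copy both components onto ray $j$. Let $\X_0$ be the completion in the norm $\sup_j\|u_jx\|$. This supremum is finite, since the rays are alike except for boundedly many links at each level. For $x\in H_0\oplus H_0$, each functional in $H\oplus H$ vanishes on $u_jx$ for large $j$. Property 1 follows by density. Finally, let $a_i\otimes b_i$ list $\tau_{0,0}$ and the terms $-2^{-n-2}y\otimes y^*$ from the links along ray $0$. They are summable by (\ref{small}), and their images under $u_j\otimes u_j$ sum to $\kappa_j$.
\end{proof}

\begin{proposition}\label{ex2}
Let $\X=\X_1\oplus_2\ell^2$ and $k\ge2$. There is a sequence of real polyhedral $k$-cycles in a bounded subset of $\X$, with bounded mass, which has no normal weak cluster point. The same is true when $\R$ is given a suitable pathless norm.
\end{proposition}
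\begin{proof}
Let $e_0,\dots,e_{k-2}$ be orthonormal in $\ell^2$, with coordinates $t_0,\dots,t_{k-2}$. Let $V$ be the direct sum of $\X_0\oplus\X_0$ and their span. Define maps $V\to\X$ by
$$\psi_j(x,x',t)=(u_0x+u_jx',t),\qquad\psi(x,x',t)=(u_0x,t).$$
The $\psi_j$ are uniformly bounded, and $L\psi_j\to L\psi$ pointwise for each projection $L$.

\medskip\noindent
\emph{Step 1. A nonzero chain whose projections vanish.} Let
$$\xi_i=(a_i,0,0)\wedge(b_i,0,0)\wedge e_1\wedge\dots\wedge e_{k-2},$$
and define $\xi_i'$ in the same way with the second copy of $\X_0$. List positive multiples $w_n$ of all the vectors occurring here, with $\sum\|w_n\|\le1$. Let $s_n$ be independent and uniform on $[0,1]$.

If $\xi=\theta\,w_{n_1}\wedge\dots\wedge w_{n_k}$ is one of these $k$-vectors, take the parallelogram on $w_{n_1},\dots,w_{n_k}$ with coefficient $\theta$. Translate it by the sum of $s_nw_n$ over the other indices. Let $[\xi]$ be the expectation of this chain, a Bochner integral in the space of real flat chains. Then
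$$D=\sum_i([\xi_i]-[\xi_i'])$$
converges in mass. It is supported in a bounded part of $\{t_0=0\}$.

Let $\Phi$ be a bounded operator on $V$, and suppose that $\Phi\sum_{i\le n}(\xi_i-\xi_i')$ is written as a finite sum of simple $k$-vectors $\zeta_l$. We claim that
\begin{equation}\label{tensor}
M\Big(\Phi_\#\sum_{i\le n}([\xi_i]-[\xi_i'])\Big)\le\sum_l\vol(\zeta_l).
\end{equation}
Truncate the series $\sum s_mw_m$ at a late index. The chain then lies in a finite dimensional space, which we enlarge to contain the $\zeta_l$. Real flat chains there are classical currents, and this one is the constant $k$-vector $\sum\zeta_l$ times a probability measure. Its mollifications are sums over $l$ of $\zeta_l$ times a smooth probability density, so they satisfy the bound. Lower semicontinuity removes the mollification and the truncation.

By (\ref{tensor}) and properties 2 and 3 of Lemma \ref{space},
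\begin{equation}\label{invisible}
M(\psi_{j\#}D)\le C2^{-j/8},\qquad L_\#\psi_\#D=0\ \text{ for all }L .
\end{equation}
Integration of the constant form $\beta\wedge dt_1\wedge\dots\wedge dt_{k-2}$ vanishes on polyhedral boundaries and is bounded by a multiple of mass. It thus extends continuously to flat chains. Its value on $\psi_\#D$ is $\beta(\kappa_0)=1$, so $b=M(\psi_\#D)>0$.

\medskip\noindent
\emph{Step 2. The cycles.} A superscript $s$ will denote translation by $se_0$. For each $i\geq1$, apply (\ref{series}) to $D$ in the hyperplane $\{t_0=0\}$, with $\epsilon=2^{-i}$. Choose $s<s'$ in $(2^{-i-1},2^{-i})$ so close that the prism over $\partial P$ between these heights has mass at most $2^{-i}$. Put $D_i=D^s-D^{s'}$, and let $T_i$ be the suitably oriented prism plus $\sum_n(R_n^s-R_n^{s'})$.

Then $\partial T_i=\partial D_i$, and $T_i$ is a series of polyhedral chains whose masses sum to at most $3\cdot2^{-i}$. These chains lie in a fixed bounded set, between the heights $s$ and $s'$. The cycle $Z_i=\psi_\#(T_i-D_i)$ is normal and has the same projections as $\psi_\#T_i$. Moreover,
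\begin{equation}\label{large}
M(Z_i)\ge2b-C2^{-i}.
\end{equation}

Let $T^{(j)}$ be a finite partial sum of the series for $T_1+\dots+T_j$, omitting mass at most $2^{-j}$. By (\ref{invisible}), the polyhedral cycle $\partial\psi_{j\#}T^{(j)}$ has flat norm at most $Cj2^{-j/8}$. By (a) and (d), it bounds a polyhedral chain $Q_j$ in a fixed bounded set, with $M(Q_j)\le C'j2^{-j/8}$. Set
$$A_j=\psi_{j\#}T^{(j)}-Q_j .$$
These are polyhedral cycles of bounded mass, and $L_\#A_j\to L_\#\psi_\#\sum T_i$ for every $L$.

Suppose that a normal chain $A$ is a weak cluster point. Choose disjoint slabs $W_i$ in the coordinate $t_0$, with $W_i$ a neighborhood of $\spt Z_i$ and $\spt\psi_\#T_i$, so that $A\res W_i$ is normal. Then $A\res W_i$ has the same projections as $Z_i$, and equals $Z_i$ by Lemma \ref{uniq}. By (\ref{large}), $M(A)=\infty$, a contradiction.

\medskip\noindent
\emph{Step 3. A pathless norm.} The simple summands $g[\sigma]$ of all the $T_i$ and $Q_j$ form a countable family with $\sum|g|\vol(\sigma)<\infty$. By dominated convergence there are $\theta_l\in(0,2^{-l})$ with $\sum\min(|g|,\theta_l)\vol(\sigma)\le2^{-l}$. Put
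$$h(t)=t+\sum_l\min(t,\theta_l).$$
This function is continuous and concave, so $h(|\cdot|)$ is a group norm on $\R$ with compact balls. The resulting group $\G$ is pathless, because $h(t)/t\to\infty$ as $t\to0$.

The $A_j$ are $\G$-cycles, and they have bounded mass since $\sum h(|g|)\vol(\sigma)<\infty$. The identity $\G\to\R$ does not increase norms. It would carry a normal weak cluster point over $\G$ to one over $\R$.
\end{proof}

\section{Compactness}

We can now assemble the proofs.

\begin{proof}[Proof of Theorem \ref{main}]
Let the net be supported in a weak* compact set $K$. Along an ultrafilter, form the weak chain $\cA$ and the measure $\nu$ of (\ref{nu}). A normal chain representing $\cA$ is the limit of a subnet.

Suppose that $\X$ has the bounded approximation property. If it has the Radon--Nikodym property, then $\nu$ is tight by Lemma \ref{tight}, and Proposition \ref{rep} represents $\cA$. If $\G$ is pathless, Proposition \ref{pathless} does so. With Proposition \ref{ex1}, this proves part 2. Part 3 is Proposition \ref{ex2}.

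Let $\G$ be discrete, and embed $\X$ in $\X'=\ell^\infty(B_\Y)$ as in Section 5. By the pathless case, $\iota_\#A_j$ converges weak* along the ultrafilter to a normal chain supported in $\iota(K)$. Proposition \ref{lift} lifts this chain to $\X$. Every projection of $\X$ factors through $\iota$, so the lift represents $\cA$. This proves part 1.

Lower semicontinuity follows from (\ref{exact}), or from (\ref{norming}) with $\lambda=1$, because each $M(L_\#A)$ is lower semicontinuous.

Finally, consider a sequence. If $\Y$ is separable, countably many functionals in $\Y$ separate the points of $K$. If $\Y=\X^*$, the same is true after intersecting $K$ with a separable closed subspace containing the supports. Choose a diagonal subsequence whose images under all finite tuples of these functionals converge. Each of its subnets has a normal cluster point supported in $K$, and all these cluster points agree by Lemma \ref{uniq}. Hence the subsequence converges.
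\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Take $\Y=\X^*$. For discrete $\G$, the preceding proof applies unchanged. Otherwise, the measure $\nu$ of (\ref{nu}) is tight by Lemma \ref{tight}. From the given net choose operators $T_n$ converging to the identity on a separable set which carries $\nu$.

Since $T_n(K)$ is norm compact, $T_n$ is weak to norm continuous on $K$, and Adams's theorem gives a flat limit $A^n=\lim_jT_{n\#}A_j$ along the ultrafilter. Apply Lemma \ref{hom} to $A_j$ and pass to the limit. The integrand is weakly continuous on $K$, so we obtain (\ref{cauchy}). The rest of the proof of Proposition \ref{rep} goes through, and subsequences are extracted as above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plateau}]
By (\ref{series}) we may assume that $M(A_0)<\infty$. Let $\{A_j\}$ be a minimizing sequence, and let $m$ be the infimum. The cycles $Z_j=A_j-A_0$ have masses bounded by some $q$. Choose $r_{j,n}\in(2^n,2^{n+1})$ so that $Z_{j,n}=Z_j\res B(0,r_{j,n})$ satisfies
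$$M(\partial Z_{j,n})\le cq2^{-n}.$$
Let $W_n$ be the weak* limit of $Z_{j,n}$ along one free ultrafilter in $j$. By lower semicontinuity,
$$\sum_nM(W_{n+1}-W_n)\le q,\qquad M(\partial W_n)\le cq2^{-n}.$$
So $W_n$ converges in mass to a cycle $W$.

The chain $A_0+Z_{j,n}$ equals $A_j$ inside $B(0,r_{j,n})$ and $A_0$ outside it. Lower semicontinuity gives
$$M(A_0+W_n)\le m+\mu_{A_0}\{\|x\|\ge2^n\}.$$
Letting $n\to\infty$, we find that $A_0+W$ has boundary $\partial A_0$ and mass at most $m$.
\end{proof}

\begin{center}
References
\end{center}

\footnotesize

[A] T. Adams, Flat chains in Banach spaces, J. Geom. Anal. {\bf 18} (2008), 1--28; arXiv:math/0411309.

[AK] L. Ambrosio and B. Kirchheim, Currents in metric spaces, Acta Math. {\bf 185} (2000), 1--80.

[AKa] L. Ambrosio and M. Katz, Flat currents modulo $p$ in metric spaces and filling radius inequalities, Comment. Math. Helv. {\bf 86} (2011), 557--592.

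[AS] L. Ambrosio and T. Schmidt, Compactness results for normal currents and the Plateau problem in dual Banach spaces, Proc. Lond. Math. Soc. {\bf 106} (2013), 1121--1142.

[AW] L. Ambrosio and S. Wenger, Rectifiability of flat chains in Banach spaces with coefficients in ${\bf Z}_p$, Math. Z. {\bf 268} (2011), 477--506.

[BD] P. Bouafia and T. De Pauw, Nuclear currents: a characterization of flat chains among metric currents via projective tensor products of Lipschitz-free spaces, arXiv:2612.17258.

[C] P. Casazza, Approximation properties, in \emph{Handbook of the Geometry of Banach Spaces}, Vol. I, North-Holland, 2001, 271--316.

[Da] A. M. Davie, The approximation problem for Banach spaces, Bull. London Math. Soc. {\bf 5} (1973), 261--266.

[DH] T. De Pauw and R. Hardt, Rectifiable and flat $G$ chains in a metric space, Amer. J. Math. {\bf 134} (2012), 1--69.

[DP] T. De Pauw, Approximation by polyhedral $G$ chains in Banach spaces, Z. Anal. Anwend. {\bf 33} (2014), 311--334.

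[Ek] I. Ekeland, On the variational principle, J. Math. Anal. Appl. {\bf 47} (1974), 324--353.

[En] P. Enflo, A counterexample to the approximation problem in Banach spaces, Acta Math. {\bf 130} (1973), 309--317.

[FL] W. Fleming, Flat chains over a finite coefficient group, Trans. Amer. Math. Soc. {\bf 121} (1966), 160--186.

[G] M. Gromov, Filling Riemannian manifolds, J. Differential Geom. {\bf 18} (1983), 1--147.

[JLS] W. Johnson, J. Lindenstrauss and G. Schechtman, Extensions of Lipschitz maps into Banach spaces, Israel J. Math. {\bf 54} (1986), 129--138.

[Ma] D. Marti, The metric fundamental class of non-orientable manifolds and manifolds with boundary, arXiv:2602.23322.

[N] I. Namioka, Radon--Nikod\'ym compact spaces and fragmentability, Mathematika {\bf 34} (1987), 258--281.

[NP] I. Namioka and R. Phelps, Banach spaces which are Asplund spaces, Duke Math. J. {\bf 42} (1975), 735--750.

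[S] C. Stegall, The duality between Asplund spaces and spaces with the Radon--Nikodym property, Israel J. Math. {\bf 29} (1978), 408--412.

[St] S. Stadler, Lipschitz chain approximation of integral currents in CAT(0) spaces, arXiv:2611.37671.

[WB] B. White, Rectifiability of flat chains, Ann. of Math. {\bf 150} (1999), 165--184.

[We1] S. Wenger, Isoperimetric inequalities of Euclidean type in metric spaces, Geom. Funct. Anal. {\bf 15} (2005), 534--554.

[We2] S. Wenger, Plateau's problem for integral currents in locally non-compact metric spaces, Adv. Calc. Var. {\bf 7} (2014), 227--240.

\end{document}
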